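# The Range of Linearization in Vector Model / Higher Spin Duality at Finite $N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $1/N$ vertices of the bi-local theory of a free vector model can be removed by a nonlinear field transformation. We determine how much of the spectrum this statement covers at finite $N$, for $O(N)$ bosons (AdS$_4$) and $Sp(N)$ fermions (dS$_4$) on a two-sphere. The exact transformation reaches almost all free higher spin states up to a sharp energy $u_\pm N^{5/2}$. Above it only a fraction $e^{-N^2\Delta_\pm}$ survives, and we compute $u_\pm$ and $\Delta_\pm$. The $1/N$ series of the $O(N)$ transformation stops converging earlier, exactly at the threshold of the $Sp(N)$ theory. We also solve the high temperature phase of the fermionic theory, show that its transition is of fourth order, and find the exponent of the non-perturbative corrections throughout the low temperature phase of both theories.

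## 1. Introduction

The singlet sector of the three dimensional $O(N)$ model is conjectured to describe Higher Spin Gravity in AdS$_4$ [1, 2]. Anticommuting scalars with $Sp(N)$ symmetry play the same role for dS$_4$, and the two perturbation theories are exchanged by $N\to-N$ [3]. In both cases bi-local collective fields supply bulk variables whose coupling is $1/N$ [4].

Jevicki, Jin and Ye [5], following [6, 7], presented two properties of this description. First, the tree amplitudes of three and four bi-local quanta (dipoles) vanish, and a field transformation, given at the planar level, makes the Hamiltonian quadratic. Second, Kähler quantization cuts the Hilbert space down by a finite $N$ exclusion principle. The second property must limit the first, because a free dipole gas has too many states. The purpose of this paper is to find that limit.

The algebraic side of the problem is well understood. The finite $N$ singlet space has been described through its trace relations [8] and as one irreducible module of the bi-local algebra [9], with entropy growth left as a question about the asymptotics of characters. Exact boson realizations of the same algebra are known from nuclear physics [10, 11].

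On the thermal side, Shenker and Yin [12] located a Gross–Witten–Wadia transition [13] at $T\sim\sqrt N$. They attributed it to relations among bilinears by an order of magnitude argument, and estimated the non-perturbative corrections at $T\sim1$. They also noticed that the holonomy potential for fermions is singular, and left open whether this changes the order of the transition. For $U(N)$ bosons the upper phase was solved in dilogarithms in [14], and the transition is of third order. Chern–Simons couplings and rotation are treated in [15].

We work on the unit sphere. The label $\sigma=+$ denotes $O(N)$ bosons, and $\sigma=-$ denotes $Sp(N)$ fermions with $N$ even (our $N$ is called $2N$ in [5]). Let $d(E)$ and $d_\sigma(E)$ count the free dipole states and the true singlets of integer energy $E$. Let $Z$ and $Z_\sigma$ be the corresponding partition functions. Define
$$
u_+=\frac{72\sqrt3\,\zeta(5)}{\pi^5}\approx0.42,\qquad u_-=2^{-5/2}u_+,\qquad T_+=\frac{\sqrt{3N}}{\pi},\qquad T_-=\frac{T_+}{\sqrt2}. \tag{1}
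$$
We prove four statements as $N\to\infty$. In the first two, $E/N^{5/2}\to u>0$.

**(A) Range of the exact transformation.** For $u<u_\sigma$ the singlet level of energy $E$ is mapped onto the free level up to a missing fraction at most $e^{-c_0N}$ for $O(N)$, or $e^{-c_0\sqrt N}$ for $Sp(N)$, where $c_0=c_0(u)>0$. For $u>u_\sigma$,
$$
d_\sigma(E)/d(E)=\exp\left[-N^2\Delta_\sigma(u)+o(N^2)\right],
$$
with $\Delta_\sigma>0$ given by (26). No energy preserving change of variables can then reach more than this fraction of the free states.

**(B) Range of its $1/N$ series.** The series converges on a fraction of the free level that tends to $1$ for $u<u_-$ and to $0$ for $u>u_-$. Thus for $u_-<u<u_+$ almost every $O(N)$ state is linearized by a transformation whose $1/N$ series diverges on it.

**(C) Order of the transition.** The $Sp(N)$ free energy at all $T\sim\sqrt N$ is given by (13), (16) and (17). Its transition at $T_-$ is of fourth order. The same holds for free spin-$\frac12$ fermions, which answers the question of [12].

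**(D) Non-perturbative corrections.** For fixed $\delta>0$, uniformly in $0<T\le(1-\delta)T_\sigma$,
$$
1-\frac{Z_\sigma}{Z}=e^{-(1+o(1))W_\sigma},\qquad
W_+=\frac{4}{3T}\Big(N-\frac{\pi^2T^2}{3}\Big)^{3/2},\qquad
W_-=\frac1{2T}\Big(N-\frac{2\pi^2T^2}{3}\Big). \tag{2}
$$

Section 2 is a short derivation of the known boson realization [10, 11], in a form that covers both signs. The bosonic case of Section 4 is the orthogonal counterpart of [14]. We need both and claim neither as new. Among the tools, the link between group integrals and random Young diagrams is that of [16], the vertex operator method is that of [17], and the construction of equilibrium measures by varying their mass is due to [18]. Non-universal fluctuations in a related percolation model were found in [19].

## 2. From Singlets to Free Dipoles

The one-particle modes $i=0,1,2,\dots$ have energies $\epsilon_i=l+\frac12$ with multiplicity $2l+1$, and $\epsilon_0=\frac12$. For both statistics we use the positive Fock inner product. With $\Omega$ the unit matrix or the standard symplectic matrix, set
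$$
S^\dagger_{ij}=\frac1{\sqrt N}\sum_{a,b}\Omega_{ab}\,a^\dagger_{ia}a^\dagger_{jb},\qquad B_{ij}=\sum_a a^\dagger_{ia}a_{ja},\qquad H=\sum_i\epsilon_iB_{ii}.
$$
In both models $S^\dagger_{ij}$ is symmetric. With $g=\sigma/N$,
$$
\begin{aligned}
[S_{ij},S^\dagger_{kl}]&=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}+g\,(\delta_{ik}B_{lj}+\delta_{il}B_{kj}+\delta_{jk}B_{li}+\delta_{jl}B_{ki}),\\
[B_{ij},S^\dagger_{kl}]&=\delta_{jk}S^\dagger_{il}+\delta_{jl}S^\dagger_{ik}.
\end{aligned}\tag{3}
$$

Free dipoles are symmetric oscillators with
$$
[b_{ij},b^\dagger_{kl}]=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk},\qquad H_0=\tfrac12\sum_{i,j}(\epsilon_i+\epsilon_j)\,b^\dagger_{ij}b_{ij}.
$$
Let $\mathcal F$ be the span of their occupation number states. The operators $\mathcal B_{ij}=\sum_kb^\dagger_{ik}b_{kj}$ generate unitary rotations of finitely many modes. Under these rotations
$$
\mathcal F=\bigoplus_\mu\mathcal F_\mu ,
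$$
where $\mu$ runs over partitions and $\mathcal F_\mu$ is irreducible with diagram $2\mu=(2\mu_1,2\mu_2,\dots)$ [20]. Its states contain $|\mu|$ dipoles. We write $\ell=\ell(\mu)$ for the number of rows.

Consider the invariant operator
$$
\Lambda=\tfrac14\sum b^\dagger_{ij}b^\dagger_{kl}b_{ik}b_{jl}.
$$
On $K$ modes, normal ordering gives $\operatorname{tr}\mathcal B^2=4\Lambda+(K+1)\operatorname{tr}\mathcal B$. The Casimir $\operatorname{tr}\mathcal B^2$ equals $\sum_k\lambda_k(\lambda_k+K+1-2k)$ on a diagram $\lambda$. Therefore
$$
\Lambda|_{\mathcal F_\mu}=\sum_k\mu_k(\mu_k-k)=\sum_{\square\in\mu}w(\square),\qquad w(\square)=2j-k-1, \tag{4}
$$
for the box in row $k$ and column $j$.

Let $\Pi$ replace each $b^\dagger$ acting on the vacuum by $S^\dagger$. It maps $\mathcal F$ onto the singlets, by the first fundamental theorem of invariant theory, and $H\Pi=\Pi H_0$. Commuting $S_{ij}$ through a product of $S^\dagger$'s with (3) produces single and double contractions:
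$$
S_{ij}\Pi=\Pi\Big(b_{ij}+g\sum_{k,l}b^\dagger_{kl}b_{ki}b_{lj}\Big)=\Pi\,\big(b_{ij}+g[b_{ij},\Lambda]\big).
$$
The Gram operator $G=\Pi^\dagger\Pi$ therefore satisfies $b_{ij}G=G(b_{ij}+g[b_{ij},\Lambda])$. By Schur's lemma it is a number $G_\mu$ on $\mathcal F_\mu$. By Pieri's rule $b_{ij}$ removes one box from $\mu$, and only the vacuum is annihilated by all the $b_{ij}$. Hence $G_\mu=(1+gw(\square))G_{\mu-\square}$ for some removable box, and by induction
$$
G_\mu=\prod_{\square\in\mu}\big(1+g\,w(\square)\big). \tag{5}
$$
This is nonzero exactly when
$$
\ell\le N\quad\text{for }O(N),\qquad\qquad 2\mu_1\le N\quad\text{for }Sp(N). \tag{6}
$$

On the sectors allowed by (6), $U=\Pi G^{-1/2}$ is unitary onto the singlets. Since $U^\dagger S^\dagger U=G^{1/2}b^\dagger G^{-1/2}$, we obtain
$$
U^\dagger HU=H_0,\qquad U^\dagger S^\dagger_{ij}U=(1+g\operatorname{ad}\Lambda)^{1/2}\,b^\dagger_{ij}. \tag{7}
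$$
Here $\operatorname{ad}\Lambda=[\Lambda,\cdot\,]$ multiplies the part of $b^\dagger_{ij}$ that adds a box $\square$ by $w(\square)$. In the Poisson bracket approximation it is matrix multiplication by $\mathcal B$, and (7) reduces to the transformation of [5]. No vertices remain at any order. All dependence of the spectrum on $N$ sits in the exclusion rule (6).

## 3. Perturbation Theory: Convergence in $1/N$

The perturbative field redefinition is the expansion of (7),
$$
\sum_{n\ge0}\binom{1/2}{n}g^n(\operatorname{ad}\Lambda)^n\,b^\dagger_{ij}. \tag{8}
$$
Let $\mathcal C\subset\mathcal F$ be the space of states on which (8) converges for all $i,j$. It is invariant under mode rotations, so it is a sum of sectors $\mathcal F_\mu$.

On $\mathcal F_\mu$ the series splits into orthogonal components, one for each box that can be added to $\mu$. A nonzero component converges exactly when $|w(\square)|\le N$. Addable boxes satisfy $-\ell\le w\le2\mu_1$. The value $2\mu_1$ does occur, because $b^\dagger_{00}$ sends the highest weight vector of $\mathcal F_\mu$ to a nonzero highest weight vector with a longer first row. Consequently
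$$
\bigoplus_{2\mu_1\le N,\ \ell\le N}\mathcal F_\mu\ \subset\ \mathcal C\ \subset\bigoplus_{2\mu_1\le N}\mathcal F_\mu . \tag{9}
$$

The space on the right is the $Sp(N)$ Hilbert space, even when the series belongs to the $O(N)$ model. The reason is that a power series in $g$ is limited by singularities of either sign.

As a guarantee for *every* state, (9) reaches only energy $N/2$, since the state $(b^\dagger_{00})^n|0\rangle$ has energy $n$ and $\mu_1=n$. Typical states behave very differently. To study them, put $\beta=1/T$ and $x_i=e^{-\beta\epsilon_i}$. In the free thermal gas the sector $\mu$ has probability $P(\mu)=s_{2\mu}(x)/Z$, where $s_\lambda$ is a Schur function. By (6),
$$
Z_+/Z=P(\ell\le N),\qquad Z_-/Z=P(2\mu_1\le N). \tag{10}
$$
The two theories thus probe the two edges of one random Young diagram.

## 4. Phase Transition

In this section $N/(2T^2)\to M\in(0,\infty)$.

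### 4.1 The Variational Problem

The one-particle partition function is $\chi(\beta)=\cosh(\beta/2)/[2\sinh^2(\beta/2)]$. The product $\beta^2\chi(\beta)$ is bounded and tends to $2$ as $\beta\to0$. Hence
$$
\ln Z=\sum_{k\ge1}\frac{\chi(k\beta)^2+\chi(2k\beta)}{2k}\sim2\zeta(5)T^4 .
$$
Projection on singlets gives an integral over the colour group,
$$
Z_\sigma=\int dR\,\exp\sum_{k\ge1}\frac{\sigma^{k-1}}{k}\chi(k\beta)\operatorname{tr}R^k .
$$
Each eigenvalue $e^{i\theta}$ contributes $2T^2(Q_\sigma(\theta)+o(1))$ to the exponent, uniformly in $\theta$, where
$$
Q_\sigma(\theta)=\sum_{k\ge1}\frac{\sigma^{k-1}\cos k\theta}{k^3}.
$$

For a measure $\nu$ on the circle with Fourier coefficients $\nu_k$, write
$$
V_\nu(\theta)=-\int\ln|e^{i\theta}-e^{i\phi}|\,d\nu(\phi),\qquad I(\nu)=\int V_\nu\,d\nu=\sum_{k\ge1}\frac{|\nu_k|^2}{k}.
$$
The usual Coulomb gas limit is
$$
\lim\frac{\ln Z_\sigma}{4T^4}=\max_{\nu\ge0,\ \int d\nu=M}\Big[\int Q_\sigma\,d\nu-\tfrac12I(\nu)\Big]. \tag{11}
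$$

Since $Q_\sigma$ is not smooth, we recall why continuity suffices. By concavity we may take $\nu$ even. On each component of the group there are $n=N/2+O(1)$ free eigenvalue pairs $e^{\pm i\theta_j}$, and we give each eigenvalue mass $1/2T^2$. Weyl's density is
$$
e^{O(N\ln N)}\prod_{j\ne k}|2\cos\theta_j-2\cos\theta_k|\prod_j\varpi(\theta_j),
$$
where $\varpi$ is one of $1$, $\sin^2\theta$, $\sin^2\frac\theta2$, $\cos^2\frac\theta2$.

For the lower bound, apply Jensen's inequality with independent $\theta_j$ drawn from a Poisson-smoothed $\nu$, and then remove the smoothing. For the upper bound, use $|z-z'|\le r^{-1/2}|z-rz'|$ for $|z|=|z'|=1$ and $r<1$. This replaces $I$ by the continuous functional $\sum r^k|\nu_k|^2/k$, at the cost of a factor $r^{-n^2}(1-r)^{-2n}$. The resulting maxima decrease to (11) as $r\uparrow1$, by weak compactness.

### 4.2 Solution

Put $s=|\sin(\theta/2)|$. For $0<\kappa\le1$, let $\omega_\kappa$ be the equilibrium probability measure of the arc $s\le\kappa$. Its potential is minus the logarithm of the capacity, minus the Green function [21]. The exterior of the arc is mapped to the exterior of the unit disc by $\big(z-1+\sqrt{(z-1)^2+4\kappa^2z}\big)/2\kappa$. This gives
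$$
V_{\omega_\kappa}=-\ln\kappa-\gamma_\kappa,\qquad
\gamma_\kappa=\begin{cases}0,&s\le\kappa,\\ \operatorname{arccosh}(s/\kappa),&s>\kappa.\end{cases} \tag{12}
$$

We write $Q_\sigma$ as a superposition of these potentials. Using $k^{-2}=4\int_0^\infty ve^{-2kv}dv$,
$$
Q_\sigma(0)-Q_\sigma(\theta)=2\sigma\int_0^\infty v\ln(1+q_\sigma s^2)\,dv,\qquad q_+=\frac1{\sinh^2v},\quad q_-=-\frac1{\cosh^2v}.
$$
For $q>-1$,
$$
\tfrac12\ln(1+qs^2)=\int_0^s\operatorname{arccosh}(s/\kappa)\,\frac{q\kappa\,d\kappa}{(1+q\kappa^2)^{3/2}},
$$
because both sides vanish at $s=0$ and have derivative $qs/(1+qs^2)$. It follows that
$$
Q_\sigma(0)-Q_\sigma(\theta)=\int_0^1\gamma_\kappa(\theta)\,m_\sigma'(\kappa)\,d\kappa,\qquad
m_\sigma'(\kappa)=4\kappa\int_0^\infty\frac{\sigma q_\sigma\,v\,dv}{(1+q_\sigma\kappa^2)^{3/2}}>0 .
$$
With $c=\sqrt{1-\kappa^2}$, one integration by parts gives
$$
m_+'=\frac{4\kappa}{c^2}\int_0^\infty\Big(\frac{\cosh v}{\sqrt{\sinh^2v+\kappa^2}}-1\Big)dv=-\frac{4\kappa\ln\kappa}{c^2},
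$$
$$
m_-'=\frac{4\kappa}{c^2}\int_0^\infty\Big(1-\frac{\sinh v}{\sqrt{\cosh^2v-\kappa^2}}\Big)dv=\frac{4\kappa\ln(1+c)}{c^2}.
$$
Integrating from $\kappa=0$,
$$
m_+=\frac{\pi^2}6-\operatorname{Li}_2(c^2),\qquad m_-=\frac{\pi^2}3+4\operatorname{Li}_2(-c). \tag{13}
$$
As $\kappa$ goes from $0$ to $1$, these increase from $0$ to $M_+=\pi^2/6$ and $M_-=\pi^2/3$. The value $M=M_\sigma$ corresponds to $T=T_\sigma$.

Let $\kappa_\sigma(m)$ be the inverse function, and define
$$
\nu^{M}=\int_0^M\omega_{\kappa_\sigma(m)}\,dm\quad(M\le M_\sigma),\qquad\nu^*=\nu^{M_\sigma}. \tag{14}
$$
By construction $V_{\nu^*}-Q_\sigma$ is constant. Both terms have zero average on the circle, so $V_{\nu^*}=Q_\sigma$ and $I(\nu^*)=\zeta(5)$. The functional in (11) therefore equals
$$
\tfrac12\zeta(5)-\tfrac12I(\nu^*-\nu). \tag{15}
$$

For $M\ge M_\sigma$, the maximum is attained by adding a uniform measure to $\nu^*$.

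For $M<M_\sigma$, equation (12) gives
$$
Q_\sigma-V_{\nu^M}=\text{const}-\int_M^{M_\sigma}\gamma_{\kappa_\sigma(m)}\,dm,
$$
which is maximal on the support of $\nu^M$. Replacing $\nu^M$ by another positive measure $\nu$ of mass $M$ changes the functional by
$$
\int(Q_\sigma-V_{\nu^M})\,d(\nu-\nu^M)-\tfrac12I(\nu-\nu^M)\le0 .
$$
So $\nu^M$ is the global maximizer.

By (12), the mutual energy of $\omega_\kappa$ and $\omega_{\kappa'}$ is $-\ln\max(\kappa,\kappa')$. Evaluating (15), we find
$$
\lim\frac{\ln Z_\sigma}{4T^4}=\frac{\zeta(5)}2-J_\sigma(M), \tag{16}
$$
$$
J_\sigma(M)=-\int_M^{M_\sigma}(m-M)\ln\kappa_\sigma(m)\,dm\quad(M<M_\sigma), \tag{17}
$$
with $J_\sigma=0$ for $M\ge M_\sigma$. In particular $J_\sigma>0$ throughout the upper phase.

### 4.3 The Order of the Transition

Let $\delta=M_\sigma-M>0$. From (17), $J_\sigma''=-\frac12\ln(1-c^2)$. Inverting (13) gives the convergent series $c^2=\delta+\cdots$ for bosons and $c=\delta/4+\cdots$ for fermions. Hence
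$$
J_+=\frac{\delta^3}{12}+O(\delta^4),\qquad J_-=\frac{\delta^4}{384}+O(\delta^5). \tag{18}
$$
Just above $T_-$ this reads
$$
\lim N^{-2}\ln(Z_-/Z)=-\frac{\pi^4}{216}\Big(\frac T{T_-}-1\Big)^4+\cdots .
$$
Three derivatives of the limiting free energy are continuous, and the fourth jumps.

For spin-$\frac12$ fermions $\chi$ is replaced by $1/[2\sinh^2(\beta/2)]$, which has the two properties of $\chi$ used above. The $O(N)$ Majorana model therefore obeys (16) with $\sigma=-$. For the $U(N)$ Dirac model both terms in (11) are doubled. These transitions are also of fourth order, and (C) is established.

## 5. Non-Perturbative Corrections

Below $T_\sigma$, equation (16) says only that $Z_\sigma/Z=e^{o(N^2)}$. To show that few states are excluded we need the upper tails of $\ell$ and $\mu_1$. We obtain them from two exact identities. To prove (2) uniformly, it suffices to treat sequences along which $T^2/T_\sigma^2\to t\in[0,1)$.

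We use standard facts on symmetric functions [22, I.5]. Let $p_k$ be the power sums and $h(z)=\exp\sum_kp_kz^k/k$. Bernstein's formula is
$$
\sum_{n\in\mathbb Z}z^ns_{(n,\lambda)}=h(z)\,s_\lambda\big|_{p_k\to p_k-z^{-k}} . \tag{19}
$$
Here $s_\rho$ is defined for any integer sequence $\rho$ by the Jacobi–Trudi determinant. It is antisymmetric in the *positions* $\rho_k-k+1$. Littlewood's sums are
$$
\sum_{\lambda\text{ with even columns}}s_\lambda=\exp\sum_k\frac{p_k^2-p_{2k}}{2k},\qquad
\sum_{\lambda}s_\lambda=\exp\sum_k\frac{2p_k+p_k^2-p_{2k}}{2k}. \tag{20}
$$

We also use the following consequence of Chernoff's bound [23, §2.3]. Suppose $L\to\infty$ and $L^{-1}\ln\langle e^{LyX}\rangle$ converges on an open interval to a differentiable function $\varphi(y)$. Then $X\to\varphi'(y)$ in probability in the ensemble reweighted by $e^{LyX}$.

### 5.1 $O(N)$ Bosons / Anti de Sitter

Let $\rho$ be the transpose of $2\mu$, so that $\rho_{2k-1}=\rho_{2k}=\mu'_k$ and $\mu_1'=\ell$. Then $s_{2\mu}(x)$ equals $s_\rho$ evaluated at $h(z)=\prod_i(1+x_iz)$. The positions of such a $\rho$ come in adjacent pairs, and the upper position of pair $k$ is $\mu'_k-2k+2$.

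Apply (19) twice and sum over $\lambda$ with even columns, using (20):
$$
\frac1Z\sum_{m,n,\lambda}z^m\bar z^{\,n}s_{(m,n,\lambda)}
=\frac{(1-\bar z/z)\,F_+(z)F_+(\bar z)}{(1-z^{-2})(1-\bar z^{-2})(1-(z\bar z)^{-1})},\qquad
F_+(z)=\prod_i\frac{1+x_iz}{1+x_i/z}.
$$
This is an identity of formal series, and the right side converges absolutely for $|z|>1$.

The terms with $m=n$ insert a new adjacent pair of positions. Such a term either vanishes or equals $+s_\rho$, because moving a pair is an even permutation. Every $\rho$ with one marked pair arises exactly once. Setting $z=re^{i\theta}$ with $r>1$ and averaging over $\theta$, we obtain
$$
\Big\langle\sum_{k\ge1}r^{2(\mu'_k-2k+2)}\Big\rangle
=\frac1{1-r^{-2}}\int_{-\pi}^{\pi}\frac{d\theta}{\pi}\,\frac{\sin^2\theta\;|F_+(re^{i\theta})|^2}{|1-r^{-2}e^{2i\theta}|^2}. \tag{21}
$$
The left side lies between $\langle r^{2\ell}\rangle$ and $\langle r^{2\ell}\rangle/(1-r^{-4})$. The integrand on the right is nonnegative, so no cancellations have to be controlled.

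Take $r=e^\alpha$ with $\alpha=y\sqrt N/T$ and fixed $y>0$. Then $r$ stays away from $1$. We have
$$
\ln F_+(r)=\int_{-\alpha}^{\alpha}f(\eta)\,d\eta,\qquad f(\eta)=\sum_i\frac1{e^{\beta\epsilon_i-\eta}+1}.
$$
The number of modes below $\epsilon$ is $\epsilon^2+O(1+\epsilon)$. Summation by parts then gives $f(\eta)=-2T^2\operatorname{Li}_2(-e^\eta)+O(1+T+T|\eta|)$. By the inversion formula for the dilogarithm,
$$
f(\eta)+f(-\eta)=T^2\Big(\frac{\pi^2}3+\eta^2\Big)+O(\sqrt N),\qquad|\eta|\le\alpha. \tag{22}
$$

Each factor of $|F_+(re^{i\theta})|^2$ is a fractional linear function of $\cos\theta$ with no pole in $[-1,1]$, and is larger at $\theta=0$ than at $\theta=\pi$. Hence $|F_+(re^{i\theta})|\le F_+(r)$. In the other direction, for $|\theta|\le\pi/2$,
$$
|\partial_\theta\ln F_+|\le\sqrt2\,\big(f(\alpha)+f(-\alpha)\big)=O(N).
$$
The interval $1/N\le\theta\le2/N$ thus contributes at least a constant times $N^{-3}F_+(r)^2$ to (21). Together these bounds give
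$$
\ln\langle r^{2\ell}\rangle=2\ln F_+(r)+O(\ln N).
$$
With $L=N^{3/2}/T$, integration of (22) yields
$$
L^{-1}\ln\big\langle e^{2yL\,\ell/N}\big\rangle\longrightarrow2\Big(ty+\frac{y^3}3\Big).
$$

Markov's inequality at $y=\sqrt{1-t}$ gives
$$
\limsup L^{-1}\ln P(\ell>N)\le-\tfrac43(1-t)^{3/2}.
$$
For $y>\sqrt{1-t}$, the reweighted ensemble concentrates at $\ell/N=t+y^2>1$. Undoing the reweighting gives $\liminf L^{-1}\ln P(\ell>N)\ge-\frac43y^3$. Letting $y\downarrow\sqrt{1-t}$ proves (2) for $O(N)$.

### 5.2 $Sp(N)$ Fermions / de Sitter

Now give every partition $\rho$ a probability proportional to $s_\rho(x)$. By Pieri's rule, $s_{2\mu}\prod_i(1+x_i)$ is the sum of $s_\rho$ over the $\rho$ with $\lfloor\rho_k/2\rfloor=\mu_k$ for all $k$. So $\mu=\lfloor\rho/2\rfloor$ has the law $P$, and $2\mu_1\le\rho_1$.

Sum (19) over all $\lambda$, with $h(z)=\prod_i(1-x_iz)^{-1}$. Inserting a position in the $k$-th place gives the sign $(-1)^{k-1}$. By (20),
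$$
\Big\langle\sum_{k\ge1}(-1)^{k-1}r^{\rho_k-k+1}\Big\rangle=\frac{F_-(r)}{1+r^{-1}},\qquad F_-(r)=\prod_i\frac{1-x_i/r}{1-x_ir}. \tag{23}
$$
Both sides converge absolutely for $1<r<1/x_0$. The alternating sum is at least $(1-r^{-1})r^{\rho_1}$, so
$$
P(2\mu_1>N)\le\frac{r^{-N}F_-(r)}{1-r^{-2}}.
$$

Take $r=e^{\beta y}$ with fixed $0<y<\frac12$. Then
$$
\ln F_-(r)=\beta\int_{-y}^{y}\sum_i\frac{d\eta}{e^{\beta(\epsilon_i+\eta)}-1}=\beta y\Big(\frac{2\pi^2T^2}3+o(N)\Big).
$$
Indeed, the sum is bounded when $T$ is bounded. When $T\to\infty$ it is a Riemann sum, dominated because $\epsilon_i+\eta\ge(1-2y)\epsilon_i$. The factor $(1-r^{-2})^{-1}$ grows at most polynomially in $N$. Letting $y\uparrow\frac12$ gives $P(2\mu_1>N)\le e^{-(1-o(1))W_-}$.

For the opposite bound, insert $2n$ copies of the lowest mode at the start of the first row of a semistandard tableau. This operation is injective and multiplies the weight by $x_0^{2n}=e^{-\beta n}$. Therefore
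$$
P(\mu_1\ge n+n')\ge e^{-\beta n}\,P(\mu_1\ge n'). \tag{24}
$$
Choose $n+n'=N/2+1$. If $t=0$, take $n'=0$. If $t>0$, take $n'=\lfloor(1-\eta)\pi^2T^2/3\rfloor$ with small $\eta>0$. Equations (10) and (16) for $Sp(2n')$ show that $P(\mu_1\ge n')\to1$. Letting $\eta\downarrow0$ in (24) completes the proof of (D).

For $T\ll\sqrt N$, the exponents (2) reduce to the Boltzmann factors of the lightest excluded states, as anticipated in [12]. At $T\sim\sqrt N$ they are of order $N$ for the AdS theory and of order $\sqrt N$ for the dS theory.

## 6. The Hilbert Space at Fixed Energy

### 6.1 Below the Threshold

The number of one-dipole states of energy $n$ is read from $\frac12[\chi(\beta)^2+\chi(2\beta)]$. It satisfies $D_n=n^3/3+O(n)$ and $D_n\ge n^3/3$. The $j$-th cumulant of $H_0$ is
$$
\sum_{n,k\ge1}D_n\,n^jk^{j-1}e^{-\beta nk}\asymp T^{4+j},
$$
and in particular $\langle H_0\rangle\sim8\zeta(5)T^5$.

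Choose $T$ so that $\langle H_0\rangle=E$. Then $N/2T^2\to M(u)$, where
$$
u=\sqrt2\,\zeta(5)\,M(u)^{-5/2}.
$$
The value $M(u)=M_\sigma$ gives the constant $u_\sigma$ of (1).

For $|\tau|\le\pi$ and large $T$, keeping only $T\le n\le2T$ in the sum below gives
$$
|\langle e^{i\tau H_0}\rangle|\le\exp\Big[-\sum_nD_ne^{-\beta n}(1-\cos n\tau)\Big]\le\exp\big[-c_1T^4\min(1,T^2\tau^2)\big]
$$
with a constant $c_1>0$. The third derivative of $\ln\langle e^{i\tau H_0}\rangle$ is $O(T^7)$, while the variance is of order $T^6$. Fourier inversion on the scale $\tau\sim T^{-3}$, with dominated convergence, therefore gives $P(H_0=E)\asymp T^{-3}$.

The thermal weight is constant on an energy level. For any set $\mathcal A$ of diagrams it follows that
$$
\frac{\dim\big(\text{level }E\text{ of }\bigoplus_{\mu\in\mathcal A}\mathcal F_\mu\big)}{d(E)}\le C\,T^3P(\mathcal A). \tag{25}
$$
For $u<u_\sigma$, combining this with (2) gives
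$$
1-d_\sigma(E)/d(E)\le e^{-(1-o(1))W_\sigma}.
$$
This is the first half of (A).

### 6.2 Above the Threshold

We show that for every $u>0$
$$
\lim\frac{\ln d_\sigma(E)}{N^2}=\Sigma_\sigma(u),\qquad
\Sigma_\sigma(u)=\min_{M>0}\Big[u\sqrt{2M}+\frac{\frac12\zeta(5)-J_\sigma(M)}{M^2}\Big].
$$
The upper bound follows from $d_\sigma(E)\le e^{\beta E}Z_\sigma$ and (16).

For the lower bound, regard $\psi=\lim N^{-2}\ln Z_\sigma$ as a function of $\xi=\beta\sqrt N=\sqrt{2M}$. It is convex, and by (17) it is twice continuously differentiable. It tends to $0$ as $\xi\to\infty$. It tends to $\infty$ as $\xi\to0$, as one sees by inserting $d\nu=M(1+\cos\theta)\,d\theta/2\pi$ in (11). Hence $-\psi'$ takes every positive value.

For $u'<u$, choose $\xi$ with $-\psi'(\xi)=u'$. By the concentration statement in Section 5, the thermal singlet ensemble concentrates at energy $u'N^{5/2}$. There are thus at least $\exp[N^2\Sigma_\sigma(u')-o(N^2)]$ singlets of energy at most $E$.

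The conformal algebra contains colour singlet operators $L_\pm$ that shift the energy by one, with $L_-=L_+^\dagger$ and $[L_-,L_+]=2H$. So $L_+$ is injective at positive energy, and $d_\sigma(E)$ is nondecreasing. The lower bound therefore holds for $d_\sigma(E)$ itself, up to a factor $E+1$. The function $\Sigma_\sigma$ is concave and hence continuous, so we may let $u'\uparrow u$.

The same argument with $J=0$ applies to $d(E)$. Thus
$$
\Delta_\sigma(u)=\frac{5\zeta(5)}{2M(u)^2}-\Sigma_\sigma(u). \tag{26}
$$
Testing the minimum at $M=M(u)$ gives $\Delta_\sigma\ge J_\sigma(M(u))/M(u)^2$, which is positive for $u>u_\sigma$. This completes (A).

Near the threshold $\psi''>0$, so the displacement of the minimizer changes this value only by $O(J_\sigma'^2)$. Using (18) with $\delta\sim\frac25M_\sigma(u/u_\sigma-1)$,
$$
\Delta_+\sim\frac{\pi^2}{1125}\Big(\frac u{u_+}-1\Big)^3,\qquad
\Delta_-\sim\frac{\pi^4}{135000}\Big(\frac u{u_-}-1\Big)^4 . \tag{27}
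$$

### 6.3 The Range of Perturbation Theory

Statement (B) now follows from (9). For odd $N$, the condition $2\mu_1\le N$ is that of $Sp(N-1)$, which changes none of the limits.

If $u<u_-$, then also $u<u_+$. By (A), both $2\mu_1\le N$ and $\ell\le N$ hold on all but a fraction $e^{-c_0\sqrt N}$ of the level, and the series (8) converges there. If $u>u_-$, the space $\mathcal C$ occupies at most a fraction $e^{-N^2\Delta_-(u)+o(N^2)}$ of the level.

The AdS theory therefore has three regimes:

| $u=E/N^{5/2}$ | Free states realized at finite $N$ | Series (8) on almost all free states |
|---|---|---|
| $u<u_-$ | almost all | converges |
| $u_-<u<u_+$ | almost all | diverges |
| $u>u_+$ | a fraction $e^{-N^2\Delta_+(u)+o(N^2)}$ | diverges |

The dS theory has no middle regime. Although $N\to-N$ exchanges the two series (8) term by term, the theories differ in their thresholds, in the order of their transitions, and in the size of their non-perturbative corrections.

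These results concern the free fixed points. We have not determined the prefactors in (2) or the scaling windows at $u=u_\pm$.
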